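\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\SO}{SO}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\title{Mutual abrasion of convex stones and Bloore's equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

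\begin{abstract}
We prove a law of large numbers for convex stones in $\R^d$ which collide with one another at random and lose a small chip at each collision. As the chips shrink, the stones converge to the unique viscosity solution of a coupled system of curvature flows. In three dimensions this yields Bloore's abrasion equation and the binary Bloore equations of Domokos and Gibbons. No regularity of the initial stones is needed, and the limit does not depend on the shape of the chips. We also identify the limit of the chopping model of Domokos, Sipos and V\'arkonyi, and that of a large population of stones.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model and the main results}

Our aim in this paper is to derive the curvature flows used to describe the wear of pebbles from a random model of individual collisions. The picture to keep in mind is a drum in which several stones tumble. From time to time two of them meet, in a random relative position, and each loses a small chip where it was struck. We show that when the chips are small the shapes evolve deterministically, and we identify their evolution.

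Fix $d\ge2$ and $L>0$, put $n=d-1$, and let $\Sp$ be the unit sphere of $\R^d$. A \emph{stone} is either the empty set or a compact convex subset of $\{|x|\le L\}$ with nonempty interior. Each stone is described in a frame attached to it. We write $|K|$ for the volume of $K$ and $h_K(u)=\max_{x\in K}x\cdot u$ for its support function.

To \emph{chip} $K$ in direction $u\in\Sp$ by volume $v$ is to replace it by $\emptyset$ if $v\ge|K|$, and otherwise by a stone $K'\subset K$ such that
\begin{equation}\label{e.chip}
|K\setminus K'|=v,\qquad x\cdot u\ge h_K(u)-\Delta(v/|K|)\quad\text{for all }x\in K\setminus K'.
\end{equation}
Here $\Delta$ is a fixed function with $\Delta(s)\to0$ as $s\to0$. The basic example is a cut by a hyperplane orthogonal to $u$. A cap of depth $\delta$ contains a copy of $K$ scaled by $\delta/(2L)$, so such cuts are allowed when $\Delta(s)\ge2Ls^{1/d}$, which we assume. Any other measurable rule obeying \eqref{e.chip} may be used, even one depending on the past.

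Next we describe the collisions. For a rotation $\vt$, the body $x+\vt M$ touches $K$ exactly when $x$ lies on the boundary of $K-\vt M=\{y-\vt z:y\in K,z\in M\}$. The normal to that boundary is the normal to the plane of contact. If the relative orientation is uniform and the flux of relative positions is uniform and isotropic, then orientations and contact normals have joint intensity proportional to
\begin{equation}\label{e.rate}
S_n(K-\vt M,du)\,d\vt .
\end{equation}
Here $S_n$ is the surface area measure and $d\vt$ is the Haar probability measure on $\SO(d)$.

The \emph{abrasion process} $(K^{i,\eps}_t,\ 1\le i\le N,\ t\ge0)$ starts from nonempty stones $K^1_0,\dots,K^N_0$. For $i\ne j$, fix a locally Lipschitz weight $f_{ij}:(0,\infty)^2\to[0,\infty)$ which is either everywhere positive or identically zero; the weights account for hardness and for the energy of impact. Fix also a random variable $\xi\ge0$ with mean one and finite variance. Each pair $i<j$ of nonempty stones has collisions marked $(\vt,u)$ at $\eps^{-1}$ times the rate \eqref{e.rate}, with $K=K^i$ and $M=K^j$. At each collision we draw an independent copy of $\xi$. Stone $i$ is then chipped in direction $u$ by volume $\eps\xi f_{ij}(|K^i|,|K^j|)$, and stone $j$ in direction $-\vt^{-1}u$ by volume $\eps\xi f_{ji}(|K^j|,|K^i|)$.

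To state the limit, let $H_k$ be the $k$th elementary symmetric function of the eigenvalues of a symmetric $n\times n$ matrix, normalized by $H_k(I)=1$. Let $m_k(K)$ be the $k$th intrinsic volume of $K$, normalized to equal $r^k$ on a ball of radius $r$, with $m_k(\emptyset)=0$. If $h$ is a support function, then $R=\nabla^2h+hI$ is the matrix of radii of curvature, where $\nabla^2$ is the Hessian on $\Sp$. Given coefficients $c(t)=(c_0(t),\dots,c_n(t))$, the equation
\begin{equation}\label{e.pde}
-\partial_th=\sum_{k=0}^nc_k(t)H_k(R^{-1})
\end{equation}
therefore says that the boundary moves inward at a speed which is a linear combination of the elementary symmetric functions of its principal curvatures. We understand \eqref{e.pde} in the viscosity sense (Definition~\ref{d.visc}). The stones interact through the coefficients
\begin{equation}\label{e.coeff}
c^i_k(t)=\binom nk\sum_{j\ne i}f_{ij}\big(|K^i_t|,|K^j_t|\big)\,m_k(K^j_t).
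\end{equation}

\begin{thm}\label{t.main}
For any nonempty initial stones, the system \eqref{e.pde}--\eqref{e.coeff} has a unique maximal viscosity solution $(K^i_t,\ 1\le i\le N,\ 0\le t<\tau)$ consisting of nonempty stones. If $\tau<\infty$, then $\min_i|K^i_t|\to0$ as $t\uparrow\tau$. For every $T<\tau$ and $\delta>0$,
\begin{equation}\label{e.main}
\P\Big(\max_{i}\sup_{t\le T}d_H\big(K^{i,\eps}_t,K^i_t\big)>\delta\Big)\longrightarrow0\qquad\text{as }\eps\to0,
\end{equation}
where $d_H$ is the Hausdorff distance. If $\xi$ is bounded, this probability is at most $Ce^{-1/(C\eps)}$, with $C$ independent of $\eps$.
\end{thm}

Take $d=3$, $N=2$, $f_{12}\equiv1$ and $f_{21}\equiv0$, so that the second stone is an abrader $M$ which does not wear. Writing $H$ and $G$ for the mean and Gauss curvatures, the limiting speed of the first stone is
\begin{equation}\label{e.bloore}
1+2m_1(M)H+m_2(M)G .
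\end{equation}
This is \emph{Bloore's equation}. Bloore \cite{Bloore} proposed it in 1977 for spherical abraders, extending Firey's model \cite{Firey}, which has only the last term. V\'arkonyi and Domokos \cite{VD} obtained the coefficients for a general convex abrader by averaging over collisions with the help of integral geometry. When both stones wear, \eqref{e.pde}--\eqref{e.coeff} are the volume-weighted \emph{binary Bloore equations} of Domokos and Gibbons \cite{DG13}, who studied them for balls and through a heuristic reduction to ordinary differential equations introduced in \cite{DG12}. We know of no earlier proof that a collision process converges to \eqref{e.bloore} or to the binary equations, nor that the binary equations have a unique solution.

The standard random model for simulating \eqref{e.bloore} is the \emph{chopping model} of Domokos, Sipos and V\'arkonyi \cite{DSV}; we follow its description in \cite{DJST}. A polytope $K\subset\R^3$ is repeatedly cut by planes. With probability $p$, the normal of the plane is uniform, so that a vertex is cut off. With probability $q$, an edge is chosen in proportion to its length times its exterior angle, and the normal is uniform among the normals to that edge. Otherwise a face is chosen in proportion to its area, and is moved inward. The chips have lognormal volumes, with a mean depending on $|K|$. In \cite{DJST} the model is compared with experiments and with numerical solutions of the flow. We let the cuts occur at rate $1/\eps$ and remove volume $\eps\xi f(|K|)$, with $f$ positive and locally Lipschitz on $(0,\infty)$.

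\begin{thm}\label{t.chop}
If $p>0$, then all the conclusions of Theorem~\ref{t.main} hold for the chopping model, with $N=1$ and limiting speed
\begin{equation}\label{e.chop}
\frac{f(|K_t|)}{4\pi}\left(\frac{1-p-q}{m_2(K_t)}+\frac{q}{m_1(K_t)}\,H+p\,G\right).
\end{equation}
\end{thm}

Thus for fixed $p$ and $q$ the limit has the three terms of \eqref{e.bloore}, but their relative weights change as the stone shrinks.

Our last result concerns large populations, for which reduced models were proposed in \cite{DG12,SDT}. Here stones keep disappearing, and we follow the evolution for all time. Let $\cK$ be the set of stones, with the metric $\rho(K,K')=|K\triangle K'|$.

\begin{thm}\label{t.pop}
Let $\lambda$ be a Borel probability measure on $\cK$. There is a unique family $(\Phi_t(K),\ K\in\cK,\ t\ge0)$, measurable in $K$, such that each $\Phi(K)$ is a viscosity solution of \eqref{e.pde} started from $K$, with coefficients
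\begin{equation}\label{e.mf}
c_k(t)=\binom nk\int_\cK m_k(\Phi_t(M))\,\lambda(dM).
\end{equation}
Take $f_{ij}\equiv1$, let $N\to\infty$ and $\eps\to0$ at any relative rate, and suppose that the empirical distribution of the initial stones converges weakly to $\lambda$. Then for every $T<\infty$,
\begin{equation}\label{e.pop}
\frac1N\sum_{i=1}^N\sup_{t\le T}\rho\big(K^{i,\eps}_{t/N},\Phi_t(K^i_0)\big)\longrightarrow0\qquad\text{in probability.}
\end{equation}
\end{thm}

When $d=3$ and $\lambda$ is a point mass, the limit is the \emph{self-dual flow} of \cite{DG13}.

\subsection{Method of proof}

We regard the evolution of each support function as an approximation scheme for \eqref{e.pde}. Schemes which are monotone, stable and consistent converge to viscosity solutions \cite{BS}. Monotonicity is also central to the work of Calder and Smart \cite{CS} on convex hull peeling, another random erosion of a convex body with a curvature flow as its limit. In the setting of worn stones, Ishii and Mikami \cite{IM} studied a random crystalline approximation of the curvature flow of convex plane curves.

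Neither monotonicity nor consistency is evident here. The collision rates depend on the stone itself, and are not comparable for nested stones: a polytope is struck exactly along its facet normals at a positive rate, while a ball is not. Moreover, a stone which has been cut by hyperplanes is faceted at the scale of the chips, so computing the mean effect of one collision on a smooth stone does not identify the limit. Our proof has three steps, which avoid both difficulties.

First, two facts survive the limit $\eps\to0$, because area measures are weakly continuous. The rate at which the stone loses volume is known exactly; we call this the \emph{volume law}. Also, the chips removed in a given range of times and directions must fit inside the region swept out by the corresponding boundary points. Blowing up the second fact at a typical point shows that the limit moves at least as fast as \eqref{e.pde} requires. The swept region is the image of the parabolic normal map used by Tso \cite{Tso}; see \cite{BK} for a related description of Gauss curvature flows by mass transport.

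Second, we show that this one inequality, together with the volume law, determines the limit. The convex hull of two bodies which move fast enough also moves fast enough. Since it is larger than either, it must lose volume at least as quickly, and so it cannot in fact be larger.

Third, we prove uniqueness for the coupled system by trapping one solution between an advanced and a delayed copy of the other. We show that any delay which works can be halved. This uses no curvature estimates, only the fact that intrinsic volumes decrease with time.

Section~\ref{s.comp} proves the comparison principle of the second step. Section~\ref{s.one} carries out the first step, for one stone with given coefficients. Section~\ref{s.many} contains the third step and the proofs of the three theorems, and Section~\ref{s.open} discusses what remains open. Appendix~\ref{app} shows that the solutions we construct are exactly the viscosity solutions.

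\subsection{Notation and standard facts}

Let $\sigma$ be surface measure on $\Sp$ and $\omega=\sigma(\Sp)$. Inequalities between vectors are coordinatewise, and those between symmetric matrices are in the sense of quadratic forms. Our reference for convex geometry is \cite{Sch}.

By the Blaschke selection theorem, $(\cK,\rho)$ is compact; a sequence whose volumes tend to zero converges to $\emptyset$. On nonempty stones, $\rho$ and $d_H$ induce the same topology.

A nonempty stone has area measures $S_0(K,\cdot)=\sigma,S_1(K,\cdot),\dots,S_n(K,\cdot)$ on $\Sp$, and we set $S_k(\emptyset,\cdot)=0$. They are weakly continuous for $d_H$. Their masses are $S_k(K,\Sp)=\omega\,m_k(K)$, and increase with $K$. The matrix $R$ exists $\sigma$-almost everywhere, and $H_k(R)$ is the density of the absolutely continuous part of $S_k(K,\cdot)$ (see \cite{Hug}). Hence
\begin{equation}\label{e.ac}
S_k(K,du)\ge H_k(R(u))\,\sigma(du),
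\end{equation}
with equality if $h_K$ is smooth. The rotation mean formula \cite[Section 4.4]{Sch} states that
\begin{equation}\label{e.rot}
\int_{\SO(d)}S_n(K-\vt M,\cdot)\,d\vt=\sum_{k=0}^n\binom nk m_k(M)\,S_{n-k}(K,\cdot).
\end{equation}

For $c\in[0,\infty)^{n+1}$ and positive definite $R$, put
\[
V_c(R)=\sum_{k=0}^nc_kH_k(R^{-1}),\qquad \mu_c(K,\cdot)=\sum_{k=0}^nc_kS_{n-k}(K,\cdot),\qquad W_c(K)=\mu_c(K,\Sp).
\]
For singular $R\ge0$, set $V_c(R)=\sup_{\beta>0}V_c(R+\beta I)$, which is infinite if $c_n>0$. Each $H_k(R^{-1})$ is a symmetric, convex, nonincreasing function of the eigenvalues of $R$. By Davis's theorem \cite{Davis}, a symmetric convex function of the eigenvalues is a convex function of the matrix. So $V_c$ is convex, nonincreasing and lower semicontinuous on $\{R\ge0\}$. If $R>0$ or $c=0$, then
\begin{equation}\label{e.alg}
V_c(R)\det R=\sum_{k=0}^nc_kH_{n-k}(R).
\end{equation}

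An \emph{evolution} is a continuous map $t\mapsto K_t$ from an interval into $\cK$ which is nonincreasing under inclusion. While $K_t\ne\emptyset$, its support function $h(x,t)$, defined for $x\in\R^d$, is continuous, convex in $x$ and nonincreasing in $t$. By a theorem of Krylov \cite[Appendix 2]{Kry}, such a function has at almost every point an expansion
\begin{equation}\label{e.taylor}
h(x+z,t+s)=h+Dh\cdot z+\tfrac12D^2h[z,z]+s\,\partial_th+o(|z|^2+|s|).
\end{equation}
We call $(u,t)$ \emph{regular} if $u\in\Sp$, $t$ is an interior time, $K_t\neq\emptyset$, and \eqref{e.taylor} holds at $(u,t)$. By homogeneity, almost every $(u,t)$ with $K_t\ne\emptyset$ is regular. At such a point $R(u,t)$ is the restriction of $D^2h$ to $u^\perp$.

\section{Subsolutions and the volume law}\label{s.comp}

In this section the coefficients are given, and all evolutions are defined on an interval $[0,T]$.

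\begin{define}
A function $c:[0,T]\to[0,\infty)^{n+1}$ is \emph{admissible} if it is either continuous or nonincreasing, and if for almost every $t$ either $c_n(t)>0$ or $c(t)=0$. An evolution $K$ is a \emph{$c$-subsolution} if
\begin{equation}\label{e.sub}
-\partial_th(u,t)\ge V_{c(t)}(R(u,t))
\end{equation}
at almost every regular point. It is a \emph{$c$-flow} if it also obeys the volume law
\begin{equation}\label{e.vol}
|K_t|=|K_0|-\int_0^tW_{c(s)}(K_s)\,ds,\qquad 0\le t\le T.
\end{equation}
\end{define}

The goal of the section is the following comparison principle.

\begin{prop}\label{p.comp}
Let $c$ be admissible, let $K$ be a $c$-flow, and let $A$ be a $c$-subsolution with $A_0\subset K_0$. Then $A_t\subset K_t$ for all $t$. In particular, there is at most one $c$-flow with a given initial stone.
\end{prop}

Inequality \eqref{e.sub} ignores null sets of directions, although such sets may carry most of the surface area. We deal with this by the familiar device of averaging subsolutions of a convex inequality. Let $\chi_\eta$ be a smooth probability density on $\SO(d)$ supported within distance $\eta$ of the identity, and set
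\[
h^\eta(x,t)=\int_{\SO(d)}h(\vt x,t)\,\chi_\eta(\vt)\,d\vt .
\]
Then $h^\eta(\cdot,t)$ is a support function, and $h^\eta\to h$ uniformly on $\Sp$ as $\eta\to0$. Derivatives in $u\in\Sp$ can be moved onto $\chi_\eta$, so they all exist and are continuous in $(u,t)$. Write $R^\eta=\nabla^2h^\eta+h^\eta I$.

\begin{lemma}\label{l.smooth}
Let $c$ be admissible and let $M$ be a $c$-subsolution with support function $h$. If $s<s'$ and $M_{s'}\ne\emptyset$, then for every $u\in\Sp$,
\begin{equation}\label{e.smooth}
h^\eta(u,s)-h^\eta(u,s')\ge\int_s^{s'}V_{c(t)}(R^\eta(u,t))\,dt .
\end{equation}
\end{lemma}

\begin{lemma}\label{l.vol}
Let $c$ be admissible and let $M$ be a $c$-subsolution. If $M_{t_1}\ne\emptyset$, then
\[
|M_{t_1}|\le|M_0|-\int_0^{t_1}W_{c(t)}(M_t)\,dt .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l.smooth}]
Let $\vt$ have density $\chi_\eta$. The law of $\vt u$ is absolutely continuous. So for almost every $t\in(s,s')$, almost surely, $(\vt u,t)$ is regular and satisfies \eqref{e.sub}. Fix such a $t$. Second differences of a convex function are nonnegative, so Fatou's lemma gives
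\[
R^\eta(u,t)\ge\E\big[\vt^{-1}R(\vt u,t)\,\vt\big]\qquad\text{on }u^\perp .
\]
Since $V_{c(t)}$ is nonincreasing, convex and invariant under conjugation by rotations, Jensen's inequality yields
\[
V_{c(t)}(R^\eta(u,t))\le\E\,V_{c(t)}(R(\vt u,t))\le\E\big[-\partial_th(\vt u,t)\big].
\]
Now integrate in $t$. Because $h$ is nonincreasing in time, $\int_s^{s'}-\partial_th(\vt u,t)\,dt\le h(\vt u,s)-h(\vt u,s')$, and \eqref{e.smooth} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.vol}]
Let $M^\eta_t$ be the body with support function $h^\eta(\cdot,t)$. Differentiating the volume along the Minkowski interpolation between $M^\eta_{s'}$ and $M^\eta_s$ gives
\[
|M^\eta_s|-|M^\eta_{s'}|=\int_0^1\!\!\int_\Sp\big(h^\eta(u,s)-h^\eta(u,s')\big)\det\big(aR^\eta(u,s)+(1-a)R^\eta(u,s')\big)\,\sigma(du)\,da .
\]
Fix $\beta>0$. By uniform continuity of $R^\eta$, if $s'-s$ is small enough then the determinant here is at least $\max_{t\in[s,s']}\det R^\eta(u,t)-\beta$. Apply \eqref{e.smooth}, sum over a fine partition of $[0,t_1]$, and let $\beta\to0$. We obtain
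\[
|M^\eta_0|-|M^\eta_{t_1}|\ge\int_0^{t_1}\!\!\int_\Sp V_{c(t)}(R^\eta)\det R^\eta\,d\sigma\,dt .
\]
By \eqref{e.smooth}, $V_{c(t)}(R^\eta)$ is finite almost everywhere. As $c$ is admissible, almost everywhere either $R^\eta>0$ or $c(t)=0$. So by \eqref{e.alg} and the case of equality in \eqref{e.ac}, the right side equals $\int_0^{t_1}W_{c(t)}(M^\eta_t)\,dt$. Finally let $\eta\to0$, using the continuity of the intrinsic volumes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.comp}]
On the interval where $A_t$ and $K_t$ are both nonempty, let $M_t=\conv(A_t\cup K_t)$, so that $h_M=\max(h_A,h_K)$. We claim that $M$ is a $c$-subsolution. Take a point which is regular for all three evolutions and at which $A$ and $K$ satisfy \eqref{e.sub}. Suppose that $h_M=h_A$ there, the other case being identical. Then $h_M-h_A$ has a minimum at that point, so $\partial_th_M=\partial_th_A$ and $R_M\ge R_A$. Therefore
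\[
-\partial_th_M\ge V_{c(t)}(R_A)\ge V_{c(t)}(R_M),
\]
as claimed. Now $M_0=K_0$, and $W_c$ increases under inclusion. Lemma~\ref{l.vol} and \eqref{e.vol} give
\[
|M_t|\le|K_0|-\int_0^tW_{c(s)}(M_s)\,ds\le|K_0|-\int_0^tW_{c(s)}(K_s)\,ds=|K_t| .
\]
Since $M_t\supset K_t$, the two bodies are equal, and so $A_t\subset K_t$. By continuity of the volume, $A$ vanishes no later than $K$. The inclusion thus holds for all $t$.
\end{proof}

\section{A single stone}\label{s.one}

We now study one stone at a time, treating its coefficients as part of the data. The main argument is deterministic.

A \emph{history} on $[0,T]$ consists of a measurable function $c:[0,T]\to[0,\infty)^{n+1}$ and a right-continuous path $(K_t)$ of stones which changes only at finitely many times $0<t_1<t_2<\cdots$. At time $t_l$ the stone, which must be nonempty, is chipped in a direction $u_l$ by a volume $v_l$. For $g\in C(\Sp)$ put
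\begin{equation}\label{e.mart}
Z_t(g)=\sum_{t_l\le t}v_l\,g(u_l)-\int_0^t\!\!\int_\Sp g(u)\,\mu_{c(s)}(K_s,du)\,ds .
\end{equation}
Fix a dense sequence $g_1\equiv1,g_2,g_3,\dots$ in the unit ball of $C(\Sp)$. The \emph{discrepancy} of the history is
\[
\disc=\max_lv_l+\sum_{j\ge1}2^{-j}\sup_{t\le T}|Z_t(g_j)| .
\]
Every chip except possibly the last removes volume exactly $v_l$. Hence for $s\le t$,
\begin{equation}\label{e.approxvol}
\Big|\,|K_s|-|K_t|-\int_s^tW_{c(r)}(K_r)\,dr\Big|\le4\disc .
\end{equation}

\begin{prop}\label{p.limit}
Let $(c^\nu,K^\nu)$ be a sequence of histories with uniformly bounded coefficients and with discrepancies tending to zero.
\begin{enumerate}
\item[(a)] Along a subsequence, $K^\nu$ converges uniformly in $\rho$ to an evolution.
\item[(b)] If $K^\nu\to K$ uniformly, and $c^\nu\to c$ almost everywhere with $c$ admissible, then $K$ is a $c$-flow.
\end{enumerate}
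\end{prop}

The shape of the chips enters only through the next lemma. For a compact set $Q\subset\Sp\times(0,T)$ on which $K_t\ne\emptyset$, define the \emph{swept region}
\[
\Sigma(Q)=\{x:\ x\in K_t\text{ and }x\cdot u=h(u,t)\text{ for some }(u,t)\in Q\}.
\]
This set is compact.

\begin{lemma}\label{l.sweep}
In the setting of Proposition~\ref{p.limit}(b), for every such $Q$,
\[
\iint_{\operatorname{int}Q}\mu_{c(t)}(K_t,du)\,dt\le|\Sigma(Q)| .
\]
\end{lemma}

\begin{proof}
Let $g:\Sp\times[0,T]\to[0,1]$ be continuous and vanish outside $Q$. We first claim that
\begin{equation}\label{e.weak}
\sum_lv^\nu_l\,g(u^\nu_l,t^\nu_l)\longrightarrow\iint g(u,t)\,\mu_{c(t)}(K_t,du)\,dt .
\end{equation}
The total masses $\sum_lv_l^\nu$ are bounded, and $g$ is a uniform limit of functions which equal one of the $g_j$ on each interval of a partition of $[0,T]$. Since the discrepancies vanish, the left side of \eqref{e.weak} differs by $o(1)$ from $\iint g\,\mu_{c^\nu(t)}(K^\nu_t,du)\,dt$. Whenever $K_t\ne\emptyset$ we have $K^\nu_t\to K_t$ in $d_H$. So \eqref{e.weak} follows from the weak continuity of area measures and dominated convergence.

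Consider the chips with $(u^\nu_l,t^\nu_l)\in Q$. For large $\nu$ they are removed from stones whose volumes are bounded below, so they are disjoint sets of volumes exactly $v^\nu_l$. We claim that they lie in any given neighbourhood of $\Sigma(Q)$ once $\nu$ is large. Indeed, let $x^\nu$ belong to one of them, with direction $u^\nu$ and time $t^\nu$, and suppose that $(x^\nu,u^\nu,t^\nu)\to(x,u,t)$ along a subsequence. The stones $K^\nu_{t^\nu-}$ converge to $K_t$ in $d_H$. Thus $x\in K_t$, and \eqref{e.chip} gives $x\cdot u\ge h(u,t)$. So $x\in\Sigma(Q)$, which proves the claim.

It follows that the limit in \eqref{e.weak} is at most $|\Sigma(Q)|$. Now take the supremum over $g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.limit}]
For $s\le t$, \eqref{e.approxvol} gives $\rho(K^\nu_s,K^\nu_t)=|K^\nu_s|-|K^\nu_t|\le C(t-s)+o(1)$, uniformly in $s$ and $t$. As $\cK$ is compact, (a) follows by the Arzel\`a--Ascoli argument.

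We turn to (b). Passing to the limit in \eqref{e.approxvol} proves \eqref{e.vol} as long as $K_t\ne\emptyset$. The identity extends to the time at which $K$ vanishes by continuity, and to later times because $W_c(\emptyset)=0$.

It remains to prove \eqref{e.sub}. By \eqref{e.ac}, the function
\[
\gamma(u,t)=\sum_{k=0}^nc_k(t)H_{n-k}(R(u,t))
\]
is integrable. The cylinders $\{|u-u_0|\le r,\ |t-t_0|\le r^2\}$ are the balls of a metric for which $\sigma(du)\,dt$ is doubling, so almost every point is a Lebesgue point of $\gamma$ with respect to them. Let $(u_0,t_0)$ be a regular point of this kind, and put $R=R(u_0,t_0)$ and $v=-\partial_th(u_0,t_0)\ge0$. We will show that
\begin{equation}\label{e.point}
\gamma(u_0,t_0)\le v\det R .
\end{equation}

Choose coordinates in $\R^d=\R^n\times\R$ with $u_0=(0,1)$, and with the origin at the point $Dh(u_0,t_0)$. Then $h$ and $Dh$ vanish at $(u_0,t_0)$. By \eqref{e.taylor}, as $r\to0$,
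\[
w_r(y,s):=r^{-2}h\big((ry,1),t_0+r^2s\big)\longrightarrow w(y,s):=\tfrac12\,y\cdot Ry-vs
\]
locally uniformly. Let $Q_r$ be the set of $(u,t_0+r^2s)$ such that $|s|\le1$ and $u$ is a positive multiple of $(ry,1)$ for some $|y|\le1$. Its measure is $(2\kappa+o(1))r^{n+2}$, where $\kappa$ is the volume of the unit ball of $\R^n$.

Let $E_r=\{(x,z):(rx,r^2z)\in\Sigma(Q_r)\}$, so that $|\Sigma(Q_r)|=r^{n+2}|E_r|$. If $(x,z)\in E_r$, then for some $|y|\le1$ and $|s|\le1$ the affine function $y'\mapsto x\cdot y'+z$ supports the convex function $w_r(\cdot,s)$ at $y$. Hence the sets $E_r$ are uniformly bounded, and each of their limit points describes a supporting function of some $w(\cdot,s)$. That is, all limit points lie in the compact set
\[
E=\big\{\big(Ry,\,-\tfrac12\,y\cdot Ry-vs\big):|y|\le1,\ |s|\le1\big\}.
\]
Therefore $\limsup|E_r|\le|E|=2\kappa v\det R$; this formula also holds when $R$ is singular, since $E$ then lies in a hyperplane. On the other hand, \eqref{e.ac} and Lemma~\ref{l.sweep} give $\iint_{Q_r}\gamma\,d\sigma\,dt\le r^{n+2}|E_r|$. Dividing by $2\kappa r^{n+2}$ and letting $r\to0$ proves \eqref{e.point}.

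If $c_n(t_0)>0$, then $\gamma(u_0,t_0)\ge c_n(t_0)>0$. So \eqref{e.point} forces $R>0$, and \eqref{e.alg} gives $v\ge V_{c(t_0)}(R)$. If $c(t_0)=0$, this inequality is trivial. Thus \eqref{e.sub} holds almost everywhere.
\end{proof}

The only probabilistic input is that random histories have small discrepancy. Call an adapted random history an \emph{$(\eps,\Lambda)$-process} if:
\begin{itemize}
\item its coefficients are at most $\Lambda$, and $Z(g)$ is a martingale for every $g\in C(\Sp)$;
\item chips arrive with intensity at most $\Lambda/\eps$, and $v_l\le\Lambda\eps\xi_l$, where $\xi_l$ is a copy of $\xi$ drawn at time $t_l$ independently of the past.
\end{itemize}

\begin{lemma}\label{l.disc}
An $(\eps,\Lambda)$-process satisfies $\E\disc\le3(\Lambda^3T\,\E\xi^2)^{1/2}\sqrt\eps$. If $\xi$ is bounded, then for each $\theta>0$ there is $C$, independent of $\eps$, with $\P(\disc>\theta)\le Ce^{-1/(C\eps)}$.
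\end{lemma}

\begin{proof}
We have $\E\sum_lv_l^2\le\Lambda^3T\eps\,\E\xi^2$. The sum $\sum_lv_l^2$ bounds both $\max_lv_l^2$ and the quadratic variation of each $Z(g_j)$, so the first claim follows from Doob's $L^2$ inequality.

If $\xi$ is bounded, then $\max_lv_l$, the jumps of $Z(g_j)$ and its predictable quadratic variation are all at most $C\eps$. Bernstein's inequality for martingales with bounded jumps \cite[Lemma 2.1]{vdG} gives
\[
\P\Big(\sup_{t\le T}|Z_t(g_j)|>a\Big)\le2\exp\Big(-\frac{a^2}{2C\eps(1+a)}\Big).
\]
Also $|Z_t(g_j)|\le|Z_t(1)|+C$ for all $j$. So it suffices to control a finite number of the terms defining $\disc$, a number which depends on $\theta$ but not on $\eps$. A union bound finishes the proof.
\end{proof}

\begin{cor}\label{c.flow}
For each admissible $c$ and each $K\in\cK$, there is a unique $c$-flow $\Phi^c(K)$ started from $K$. The map $K\mapsto\Phi^c(K)$ is continuous from $\cK$ to $C([0,T],\cK)$.
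\end{cor}

\begin{proof}
Cut off caps of volume $\eps$ at rate $\eps^{-1}\mu_{c(t)}(K_t,du)$. By Lemma~\ref{l.disc}, this produces histories with coefficients $c$ and arbitrarily small discrepancy. Propositions~\ref{p.limit} and~\ref{p.comp} then give existence and uniqueness. If $K^\nu\to K$, choose a history with coefficients $c$, started from $K^\nu$, which has discrepancy at most $1/\nu$ and is within $1/\nu$ of $\Phi^c(K^\nu)$. By the same two propositions these histories converge to $\Phi^c(K)$, and hence so does $\Phi^c(K^\nu)$.
\end{proof}

By Theorem~\ref{t.visc}, the $c$-flows are exactly the viscosity solutions of \eqref{e.pde}. From now on we use the two notions interchangeably.

\section{Interacting stones}\label{s.many}

The previous section shows that a limit of the abrasion process is a flow for its own limiting coefficients. To identify the limit we need uniqueness when the coefficients depend on the stones. The following statement covers all three of our models. Here $|\cdot|_1$ is the $\ell^1$ norm.

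\begin{lemma}\label{l.unique}
Let $(K^i)_{i\in I}$ and $(\tilde K^i)_{i\in I}$ be families of evolutions on $[0,T]$ with the same initial stones. Let $Y$ be a finite-dimensional vector of functionals of a family of stones, each nondecreasing under inclusion. Suppose that $y(t)=Y((K^i_t)_{i})$ and $\tilde y(t)=Y((\tilde K^i_t)_{i})$ are right-continuous at $0$. Suppose that $K^i$ and $\tilde K^i$ are flows with admissible coefficients $c^i(t)=F^i(y(t))$ and $\tilde c^i(t)=F^i(\tilde y(t))$, respectively. Suppose finally that for some $C$ and some neighbourhood $U$ of $y(0)$,
\begin{equation}\label{e.loglip}
F^i(z')\le e^{C|z-z'|_1}F^i(z)\qquad\text{for all }z,z'\in U\text{ and }i\in I .
\end{equation}
Then there is $T_0>0$ such that $K^i=\tilde K^i$ on $[0,T_0]$ for all $i$.
\end{lemma}

\begin{proof}
Choose $T_0\le T/2$ so that on $[0,2T_0]$ both $y$ and $\tilde y$ stay in $U$ and within distance $1/(8C)$ of $y(0)$.

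Let $\psi:[0,T_0]\to[0,2T_0]$ be increasing and bi-Lipschitz, with $\psi(0)=0$, and suppose that
\begin{equation}\label{e.faster}
\psi'(t)\,c^i(\psi(t))\ge\tilde c^i(t)\qquad\text{for almost every }t .
\end{equation}
By the chain rule, $t\mapsto K^i_{\psi(t)}$ is then a $\tilde c^i$-subsolution. So Proposition~\ref{p.comp} gives $K^i_{\psi(t)}\subset\tilde K^i_t$ on $[0,T_0]$.

Call $\ell\in(0,T_0]$ a \emph{lag} if
\[
K^i_{t+\ell}\subset\tilde K^i_t\quad\text{and}\quad\tilde K^i_{t+\ell}\subset K^i_t\qquad\text{for all }i\in I\text{ and }t\in[0,T_0].
\]
By \eqref{e.loglip}, $\tilde c^i(t)\le e^{1/4}c^i(2t)$ on $[0,T_0]$, so \eqref{e.faster} holds with $\psi(t)=2t$. Thus $K^i_{t+T_0}\subset K^i_{2t}\subset\tilde K^i_t$. By symmetry, $T_0$ is a lag.

We now show that if $\ell$ is a lag, then so is $\ell/2$. Put $J(t)=C|y(0)-y(t\vee0)|_1$. This function is nondecreasing, and takes values in $[0,1/8]$ for $t\le2T_0$. Define
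\[
\psi(t)=\int_0^t\exp\big(J(s+\ell)-J(s-\ell)\big)\,ds .
\]
Since $e^x\le1+2x$ on $[0,1/8]$,
\[
0\le\psi(t)-t\le2\int_0^t\big(J(s+\ell)-J(s-\ell)\big)\,ds\le2\int_{t-\ell}^{t+\ell}J(s)\,ds\le\frac\ell2 .
\]
Because $\ell$ is a lag, $K^i_{t+\ell}\subset\tilde K^i_t\subset K^i_{(t-\ell)\vee0}$ for all $i$ and $t\le T_0$. So $\tilde y(t)$ lies between $y(t+\ell)$ and $y((t-\ell)\vee0)$ in each coordinate. The same is true of $y(\psi(t))$, and hence
\[
C\,|\tilde y(t)-y(\psi(t))|_1\le J(t+\ell)-J(t-\ell).
\]
With \eqref{e.loglip}, this proves \eqref{e.faster}. Therefore $K^i_{t+\ell/2}\subset K^i_{\psi(t)}\subset\tilde K^i_t$. Exchanging the two families shows that $\ell/2$ is a lag.

There are thus arbitrarily small lags, and the lemma follows because evolutions are continuous.
\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorems~\ref{t.main} and~\ref{t.chop}]
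Let $Y$ list the numbers $|K^j|,m_1(K^j),\dots,m_n(K^j)$ for $1\le j\le N$. While all stones are nonempty, the coefficients in \eqref{e.coeff} or \eqref{e.chop} have the form $F^i(Y)$, with $F^i$ locally Lipschitz on $(0,\infty)^{dN}$. Each coordinate of $F^i$ is everywhere positive or identically zero, and $F^i_n>0$ unless $F^i\equiv0$. Hence \eqref{e.loglip} holds near every point. Also, along any nonempty evolutions the coefficients are continuous and admissible.

\emph{Uniqueness.} The set of times up to which two solutions agree is closed, and Lemma~\ref{l.unique}, applied from any such time, extends the agreement. So two solutions agree wherever both are defined.

\emph{The stopped process.} Fix $T<\infty$ and $0<a<\min_i|K^i_0|$. Stop the process at the first time $\zeta^\eps$ at which some stone has volume at most $a$. Give stone $i$ the coefficients $F^i(Y)$, evaluated at the current stones, before time $\zeta^\eps$, and zero coefficients afterwards.

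We claim that each stone is then an $(\eps,\Lambda)$-process, with $\Lambda$ independent of $\eps$. The required bounds hold because the stones of volume at least $a$ form a compact set. For the martingale property, \eqref{e.rot} shows that when $i<j$, stone $i$ is struck by stone $j$ in direction $u$ at rate
\[
\frac1\eps\sum_{k=0}^n\binom nk m_k(K^j)\,S_{n-k}(K^i,du).
\]
The same formula holds when $i>j$, since $S_n(K^j-\vt K^i,-\vt B)=S_n(K^i-\vt^{-1}K^j,B)$ for Borel $B\subset\Sp$, and Haar measure is invariant under inversion. The mean chip volume is $\eps f_{ij}$, so the integral in \eqref{e.mart} is the compensator of the sum. In the chopping model, the three kinds of cut have directions with laws $S_k(K,\cdot)/(4\pi m_k(K))$ for $k=0,1,2$, which gives the same conclusion.

\emph{Limits.} Take any sequence of realizations of stopped processes in which the discrepancies of all stones tend to zero. By Proposition~\ref{p.limit}(a), along a subsequence the stones converge uniformly to evolutions $\hat K^i$, all of volume at least $a$, and $\zeta^\eps\wedge T$ converges to some $\zeta$. At each $t<\zeta$ the coefficients converge to $F^i(Y(\hat K_t))$. By Proposition~\ref{p.limit}(b), $\hat K$ solves the system on $[0,\zeta]$. Moreover,
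\begin{equation}\label{e.alt}
\text{either }\zeta=T\quad\text{or}\quad\min_i|\hat K^i_\zeta|=a .
\end{equation}

\emph{Existence.} Such sequences exist by Lemma~\ref{l.disc}. By uniqueness, the solutions obtained for different $a$ and $T$ fit together into one solution on an interval $[0,\tau)$. If $\tau<\infty$, then \eqref{e.alt} with $T>\tau$ and $a\to0$ shows that $\min_i|K^i_t|\to0$ as $t\uparrow\tau$. So this solution is maximal.

\emph{Convergence.} Let $T<\tau$ and take $a=\frac12\min_i|K^i_T|$. By uniqueness and \eqref{e.alt}, every limit as above has $\zeta=T$ and $\hat K=K$. On the compact set of stones of volume at least $a/2$, the metrics $\rho$ and $d_H$ are uniformly equivalent. Hence for each $\delta>0$ there is $\theta>0$ with the following property: every realization whose discrepancies are all at most $\theta$ stays within Hausdorff distance $\delta$ of the solution on $[0,T]$. We may take $\delta$ so small that such a realization is not stopped by time $T$. The probability in \eqref{e.main} is then at most $\sum_i\P(\disc_i>\theta)$, and Lemma~\ref{l.disc} completes the proof.
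\end{proof}

For a large population there is one further issue. A stone of negligible volume has vanished as far as $\rho$ is concerned, but it continues to wear the others until it is actually empty. We must show that it becomes empty almost at once.

\begin{proof}[Proof of Theorem~\ref{t.pop}]
\emph{Uniqueness.} For any evolution, $t\mapsto m_k(K_t)$ is nonincreasing and right-continuous, so the same is true of the right side of \eqref{e.mf}. At each time its coordinates are either all positive or all zero. In particular it is admissible. Suppose that two solutions agree up to time $t_0$. If $c(t_0)=0$, then both are constant after $t_0$, by \eqref{e.vol}. Otherwise Lemma~\ref{l.unique} applies from time $t_0$, with $I=\cK$, with $Y$ given by \eqref{e.mf}, and with each $F^i$ the identity. Uniqueness follows as before.

\emph{Reduction.} Fix $T$, and write $K^{i,N}_t=K^{i,\eps}_{t/N}$. As in the previous proof, stone $i$ is an $(\eps,\Lambda)$-process, with $\Lambda$ depending only on $d$ and $L$. Its coefficients are nonincreasing, and differ by $O(1/N)$ from
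\[
\bar c^N_k(t)=\binom nk\frac1N\sum_{j=1}^Nm_k(K^{j,N}_t).
\]
By Lemma~\ref{l.disc}, the average of the $N$ discrepancies tends to zero in probability. Fix any sequence of realizations along which this average tends to zero. We will find a solution $\Phi$ on $[0,T]$, and a subsequence along which the average in \eqref{e.pop} tends to zero. In view of uniqueness, this proves \eqref{e.pop}. It also proves existence, since every $\lambda$ is a weak limit of empirical distributions of nonempty stones.

By Helly's theorem we may assume that $\bar c^N$ converges pointwise to a nonincreasing function $\bar c$. Let $t_*=\sup\{t\le T:\bar c_n(t)>0\}$, with $\sup\emptyset=0$. The function $c$ which equals $\bar c$ on $[0,t_*)$ and zero afterwards is admissible. Let $\Phi=\Phi^c$ be as in Corollary~\ref{c.flow}.

\emph{A typical stone.} By the Skorokhod representation theorem there are indices $i_N$, uniform on $\{1,\dots,N\}$ and defined on an auxiliary probability space, such that $K^{i_N,N}_0$ converges almost surely to a stone $X$ with law $\lambda$. Write $X^N_t=K^{i_N,N}_t$. After passing to a subsequence, the discrepancy of $X^N$ tends to zero almost surely. By Propositions~\ref{p.limit} and~\ref{p.comp}, almost surely
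\begin{equation}\label{e.tagged}
X^N\to\Phi(X)\quad\text{uniformly on }[0,t_*].
\end{equation}

Suppose that $t_*<T$. Every stone satisfies $|K|\le Cm_n(K)$, so $\E|X^N_t|\le C\bar c^N_n(t)\to0$ for $t>t_*$. By \eqref{e.approxvol}, $\E|\Phi_{t_*}(X)|\le C(t-t_*)$ for all such $t$. Hence $\Phi_{t_*}(X)=\emptyset$ almost surely. As volumes are nonincreasing, \eqref{e.tagged} then holds on all of $[0,T]$. In either case, continuity of $\Phi$ and bounded convergence give
\[
\E\sup_{t\le T}\rho\big(X^N_t,\Phi_t(X^N_0)\big)\to0 .
\]
This expectation is the average in \eqref{e.pop}.

\emph{The coefficients.} It remains to check \eqref{e.mf}. It suffices to do so for almost every $t$, because flows are unaffected by changing $c$ on a null set. For $t>t_*$ both sides vanish. Let $\tau_X\in[0,T]\cup\{\infty\}$ be the time at which $\Phi(X)$ vanishes. Fix $t<t_*$ with $\P(\tau_X=t)=0$, which excludes only countably many times.

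If $t<\tau_X$, then $X^N_t\to\Phi_t(X)$ in $d_H$. If $t>\tau_X$, we claim that $X^N_t=\emptyset$ for all large $N$. Indeed, $W_c(K)\ge\omega c_n$ for every nonempty stone, however small. So if $X^N_t\ne\emptyset$ along a subsequence, then along that subsequence \eqref{e.approxvol} gives
\[
|X^N_{\tau_X}|\ge\omega\,\bar c_n(t)\,(t-\tau_X)-o(1).
\]
This is impossible, since $\bar c_n(t)>0$ and the left side tends to zero. In both cases $m_k(X^N_t)\to m_k(\Phi_t(X))$ for every $k$. Taking expectations gives \eqref{e.mf}.
\end{proof}

\section{Extensions, limitations and open problems}\label{s.open}

We close with some comments on the reach of the method.

\smallskip
\noindent\emph{1. Deterministic collisions.} Randomness is used only in Lemma~\ref{l.disc}. The proofs therefore apply to any rule for choosing collisions which makes the discrepancies tend to zero.

\smallskip
\noindent\emph{2. No vertex cuts.} Theorem~\ref{t.chop} does not cover $p=0$. We used $c_n>0$ to deduce from \eqref{e.point} that $R$ is invertible. Without this assumption, both sides of \eqref{e.point} vanish in the directions normal to a vertex, and the inequality says nothing about the speed of that vertex. The case $q=1$ is especially appealing: does cutting only edges produce a time change of mean curvature flow?

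\smallskip
\noindent\emph{3. Rates.} The bound in Theorem~\ref{t.main} is exponential in $1/\eps$ for fixed $\delta$, but its dependence on $\delta$ comes from a compactness argument. We do not know how to bound the Hausdorff error by a power of $\eps$.

\smallskip
\noindent\emph{4. Extinction.} Theorem~\ref{t.main} stops when the first stone disappears. We imposed no condition on the weights at zero volume, so as to include singular weights such as $f_{ij}(v,w)=(v/w)^\alpha$, which appear in \cite{DG13}. None of our results describes the rescaled shape of a stone as it disappears.

\smallskip
\noindent\emph{5. Non-convex stones.} A small abrader could leave a dent, which \eqref{e.chip} does not allow. A model with dents would need a different argument, since we rely throughout on support functions and on the weak continuity of area measures.

\appendix
\section{Flows and viscosity solutions}\label{app}

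Here we connect the flows of Section~\ref{s.comp} with the usual notion of weak solution of \eqref{e.pde}. The arguments adapt standard ones from \cite{CIL}, including the bump construction of Perron's method. They use only Sections~\ref{s.comp} and~\ref{s.one}.

For a smooth function $\vp(u,t)$, put $R_\vp=\nabla^2\vp+\vp I$. We say that $\vp$ \emph{touches $h$ from above} at $(u_0,t_0)$ if $\vp=h$ at that point and $\vp\ge h$ at all nearby points with $t\le t_0$. Touching from below is defined in the same way.

\begin{define}\label{d.visc}
Let $c$ be admissible. An evolution $K$ with support function $h$ is a \emph{viscosity solution} of \eqref{e.pde} if the following holds whenever $t_0>0$, $K_{t_0}\ne\emptyset$ and $R_\vp(u_0,t_0)>0$. If $\vp$ touches $h$ from above at $(u_0,t_0)$, then $-\partial_t\vp\ge V_{c(t_0-)}(R_\vp)$ there. If $\vp$ touches $h$ from below, then the reverse inequality holds.
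\end{define}

Classical solutions with $R>0$ are viscosity solutions, because $V_c$ is nonincreasing. So the limits in our theorems agree with classical solutions whenever the latter exist.

\begin{thm}\label{t.visc}
Let $c$ be admissible. An evolution is a viscosity solution of \eqref{e.pde} if and only if it is a $c$-flow.
\end{thm}

\begin{proof}
Let $K$ be a $c$-flow. By adding $\pm(|u-u_0|^4+(t-t_0)^2)$ to a test function, we may assume that it touches $h$ only at $(u_0,t_0)$.

\emph{Touching from above.} Maximize $h^\eta-\vp$ over a small closed cylinder whose top is centred at $(u_0,t_0)$. As $\eta\to0$, the maximum value tends to zero, and it is attained at points $(u_\eta,t_\eta)\to(u_0,t_0)$ with $t_\eta\le t_0$. So for each $\beta>0$ we have $R^\eta<R_\vp+\beta I$ at $(u_\eta,t_\eta)$ once $\eta$ is small. For $s$ slightly less than $t_\eta$, \eqref{e.smooth} gives
\[
\vp(u_\eta,s)-\vp(u_\eta,t_\eta)\ge h^\eta(u_\eta,s)-h^\eta(u_\eta,t_\eta)\ge\int_s^{t_\eta}V_{c(t)}(R^\eta(u_\eta,t))\,dt .
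\]
Hence $-\partial_t\vp\ge V_{c(t_\eta-)}(R_\vp+\beta I)$ at $(u_\eta,t_\eta)$. Let $\eta\to0$ and then $\beta\to0$.

\emph{Touching from below.} Suppose that $-\partial_t\vp>V_{c(t_0-)}(R_\vp)$ at $(u_0,t_0)$. On a small cylinder $Q$ as above, we then have $R_\vp>0$, and $-\partial_t\vp>V_{c(t)}(R_\vp)$ for $t<t_0$. The same holds for $\vp+\beta$ when $\beta>0$. Choose $\beta$ so that $\vp+\beta<h$ near the side and bottom of $Q$. Let $\tilde h=\max(h,\vp+\beta)$ on $Q$, and $\tilde h=h$ on the rest of $\Sp\times[0,t_0]$.

The function $\tilde h$ is continuous and nonincreasing in $t$. Its homogeneous extension is locally convex away from the origin, hence convex along segments avoiding the origin, hence convex by continuity. So it is the support function of an evolution started from $K_0$. This evolution is a $c$-subsolution, by the argument used for $h_M$ in the proof of Proposition~\ref{p.comp}. But $\tilde h>h$ at $(u_0,t_0)$, which contradicts that proposition. Thus $K$ is a viscosity solution.

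\emph{The converse.} Let $K$ be a viscosity solution, with $K_0\neq\emptyset$. At a regular point $(u_0,t_0)$, let $P$ be the polynomial in \eqref{e.taylor}. For $\beta>0$, the function $\vp=P+\beta|u-u_0|^2+\beta(t_0-t)$ touches $h$ from above, and $R_\vp=R+2\beta I$ at $(u_0,t_0)$. Letting $\beta\to0$ shows that $K$ is a $c$-subsolution. So $K_t\subset\Phi^c_t(K_0)$ by Proposition~\ref{p.comp}.

For the other inclusion, let $A$ be the $c$-flow started from a stone $A_0\subset\operatorname{int}K_0$, and let $t_1>0$ satisfy $A_{t_1}\ne\emptyset$. Take $\eta,\beta>0$ so small that $h_A^\eta(\cdot,0)+\beta(t_1+1)<h(\cdot,0)$ on $\Sp$. Let $\pi_\delta$ be a smooth probability density supported in $(0,\delta)$, and put
\[
\vp(u,t)=\int h_A^\eta(u,t-s)\,\pi_\delta(s)\,ds+\beta(t_1+1-t),\qquad\delta\le t\le t_1 .
\]
For small $\delta$ we have $\vp(\cdot,\delta)<h(\cdot,\delta)$. Also $R_\vp\ge\int(R^\eta_A(u,t-s)+\beta I)\,\pi_\delta(s)\,ds>0$. Since $c$ is continuous or nonincreasing, $c(t-s)\ge c(t-)-o(1)$ as $\delta\to0$, uniformly in $t$ and in $s\in(0,\delta)$. Each $H_k(R^{-1})$ is bounded on $\{R\ge\beta I\}$. So for small $\delta$, \eqref{e.smooth} and Jensen's inequality give
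\[
-\partial_t\vp\ge\beta+\int V_{c(t-s)}\big(R^\eta_A(u,t-s)+\beta I\big)\,\pi_\delta(s)\,ds\ge\frac\beta2+V_{c(t-)}(R_\vp).
\]
As long as $\vp<h$, the stone $K_t$ contains a ball of radius $\beta$, so it cannot vanish. At a first time of contact, $\vp$ would touch $h$ from below, contrary to the last display. Hence $h^\eta_A(\cdot,t_1)\le\vp(\cdot,t_1)<h(\cdot,t_1)$. Letting $\eta\to0$ gives $A_{t_1}\subset K_{t_1}$. Finally let $A_0\to K_0$. By Corollary~\ref{c.flow}, $\Phi^c_t(K_0)\subset K_t$ for all $t$, and so $K=\Phi^c(K_0)$.
\end{proof}

\end{document}
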